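\documentclass{amsart}
\title{Dense ideals everywhere between $\aleph_{\omega_1}$ and $\aleph_{\omega_2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{definition}{Definition}
\newtheorem*{claim}{Claim}
\newtheorem{main}{Theorem}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\val}{val}

\newcommand{\p}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\restriction}
\newcommand{\cat}{{}^\frown}

\begin{document}

\begin{abstract}
From a huge cardinal we obtain a single model in which every regular cardinal $\delta$ between $\aleph_{\omega_1}$ and $\aleph_{\omega_2}$ carries a uniform, countably complete, $\omega_1$-dense ideal, and $[\delta]^{<\aleph_{\omega_1}}$ carries a fine one. For fine ideals, the bound $\aleph_{\omega_2}$ is optimal.
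\end{abstract}

\maketitle

\section{Introduction}

Ulam proved that below the first weakly inaccessible cardinal, no countably complete nonprincipal ideal is $\omega_1$-saturated. The next best thing is a countably complete ideal that is \emph{$\omega_1$-dense}, meaning that its quotient algebra has a dense subset of size $\omega_1$. Such an ideal is $\omega_2$-saturated. Woodin showed that $\omega_1$ can carry one, Foreman \cite{F98} obtained a uniform one on $\omega_2$, and Eskew and Hayut \cite{EH} obtained uniform ones on all $\omega_n$, $n\geq 1$, at once. Then comes a gap. By a theorem of Kunen, no regular cardinal between $\aleph_\omega$ and $\aleph_{\omega_1}$ carries a uniform, countably complete, $\omega_2$-saturated ideal, and Foreman found further forbidden intervals by a similar argument. See \cite{F10} for background.

Foreman asked whether his computation of the forbidden intervals is sharp \cite[Question 34]{F10}. Eskew and Hayut settle the part below $\aleph_\omega$, lengthen the list of forbidden intervals, and report that the corrected question is open. The first interval beyond Kunen's that escapes these restrictions runs from $\aleph_{\omega_1}$ to $\aleph_{\omega_2}$, and it contains $\aleph_2$ many regular cardinals. We show that all of it can be filled in one model.

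\begin{main}\label{interval}
If a huge cardinal is consistent, then so is the statement that for all regular $\delta$ with $\aleph_{\omega_1}<\delta<\aleph_{\omega_2}$:
\begin{enumerate}
\item There is a uniform, countably complete, $\omega_1$-dense ideal on $\delta$.
\item There is a fine, countably complete, $\omega_1$-dense ideal on $[\delta]^{<\aleph_{\omega_1}}$.
\end{enumerate}
\end{main}

Clause (2) says that $\aleph_{\omega_1}$ behaves like an $\omega_1$-strongly compact cardinal, modulo a forcing of size $\omega_1$, all the way up to $\aleph_{\omega_2}$. This provably fails at $\aleph_{\omega_2}$ (Proposition \ref{bound}). Theorem \ref{interval} does not answer Foreman's question for all cardinals: we say nothing about (1) above $\aleph_{\omega_2}$, and we have not checked whether the ideals of \cite{EH} on the $\omega_n$ can be placed in the same model.

The ideals are all copies of one ideal on $\omega_1$, and the copying works for any regular cardinal $\nu$. Let us say that an ideal $I$ on a set $Z$ \emph{reduces to $\nu$ via} $e:Z\to\nu$ if:
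\begin{enumerate}[(R1)]
\item For $a\subseteq\nu$, $e^{-1}[a]\in I$ if and only if $a$ is bounded in $\nu$.
\item For every $f:Z\to\nu$, there is $g:\nu\to\nu$ with $\{z: f(z)\neq g(e(z))\}\in I$.
\end{enumerate}

\begin{main}\label{general}
Assume GCH, and let $\nu$ be a regular cardinal below a huge cardinal. There is a model of ZFC with the same bounded subsets of $\nu$, in which $\nu$ is regular and the following holds for $\lambda=\nu^{+\nu}$. For all regular $\delta$ with $\lambda<\delta<\lambda^{+\nu^+}$, there are $e:\delta\to\nu$ and a fine ideal on $[\delta]^{<\lambda}$ that reduces to $\nu$ via $z\mapsto e(\sup z)$.
\end{main}

The ancestor of Theorem \ref{general} is the indecomposable ultrafilter on $\aleph_{\omega+1}$ of Ben-David and Magidor \cite{BM}, which is read off from the tail of a Prikry sequence. Shelah \cite{Sh} applied that method to the compactness of chromatic numbers, and Unger \cite{U} obtained compactness at $\aleph_{\omega_1+1}$. Corollary \ref{graphs} gives a compactness statement for all graphs of size less than $\aleph_{\omega_2}$. In another direction, Mohammadpour and Sargsyan \cite{MS} recently obtained uniform ideals on all regular uncountable $\delta$ at once. Theirs are $\delta$-dense, and for $\delta>\omega_1$ they are not $\omega_2$-saturated.

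Our method comes from Eskew's model of local saturation and square \cite{E20}. There, Shioya's Easton collapse \cite{Shi} is used to make large-cardinal embeddings survive designated collapses. These are then interleaved into a Radin forcing in which simple closed posets serve as guides, while only their projections are actually forced. We let a whole directed system of factors of the Easton collapse serve as guides, and we force with a projection common to all of them. Each factor leaves only countably many cardinals between a supercompact cardinal and $\delta$, few enough to be imitated by one block of cardinals below $\aleph_{\omega_1}$. The common projection retains $\aleph_2$ many cardinals. Hayut \cite{H} uses decreasing sequences of generic extensions in a related way.

The main obstacle is simultaneity. Our Prikry-type forcing has only $\omega_1$ coordinates, each with one normal measure, and the measure that a guide requires depends on which cardinals that guide spares. So $\omega_1$ measures must serve $\aleph_2$ many values of $\delta$. We arrange this by making the huge cardinal into $\omega_2$, and using its hugeness to select the future successors of $\aleph_{\omega_1}$ so that their countable subsets demand only $\omega_1$ many measures.

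Section \ref{prelim} collects background and explains how a reduction copies ideals. Section \ref{prep} builds a preparatory model in which few measures are needed. Section \ref{proj} introduces the common projection, and Section \ref{prikry} the Prikry-type forcing. In Section \ref{final}, we construct the ideals and prove the two theorems.

\section{Preliminaries}\label{prelim}

\subsection{Forcing}
A poset is \emph{$\mu$-closed} if descending sequences of length ${<}\mu$ have lower bounds. An order-preserving map $\pi$ with $\pi(1)=1$ is a \emph{projection} if whenever $p\leq\pi(q)$, some $q'\leq q$ has $\pi(q')\leq p$. We write $\col(\mu,\kappa)$ for the poset of functions from bounded subsets of $\mu$ into $\kappa$, and $\col(\mu,{<}\kappa)$ for the Levy collapse. We use Easton's Lemma in this form: if $y$ is regular, $\mathbb A$ is $y$-c.c., and $\mathbb B$ is $y$-closed, then $\mathbb B$ adds no sequences of ordinals of length ${<}y$ over $V^{\mathbb A}$.

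Let $\mu$ be regular and let $y>\mu$ be a limit cardinal. The poset $\mathbb E(\mu,y)$ consists of the partial functions $p$, ordered by reverse inclusion, such that:
\begin{enumerate}
\item $\dom p$ is a set of triples $\la\gamma,\xi,i\ra$, where $\gamma,\xi$ are regular, $\mu\leq\gamma\leq\xi<y$, and $i<\gamma$. Also $p(\gamma,\xi,i)<\xi$.
\item For each $\gamma$, fewer than $\gamma$ triples in $\dom p$ begin with $\gamma$.
\item For each regular $\rho$, fewer than $\rho$ of the first coordinates lie below $\rho$.
\end{enumerate}
This is the poset $\mathbb P(\mu,y)$ of \cite[Section 4]{E20}. If $y$ is Mahlo, it is $y$-c.c., has size $y$, and collapses the cardinals in $(\mu,y)$. For any set $D$ of triples, the conditions with domain contained in $D$ form a $\mu$-directed-closed direct factor. Permuting values coordinatewise shows that this factor is weakly homogeneous.

\subsection{Large cardinals}
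Suppose $\kappa^*$ is huge with target $\Lambda$. That is, there is $j:V\to M$ with critical point $\kappa^*$, $j(\kappa^*)=\Lambda$, and $M^\Lambda\subseteq M$. By standard reflection arguments \cite[Section 24]{K}, $V_\Lambda$ is a model of ZFC with a proper class of supercompact cardinals, and some $\kappa'<\kappa^*$ is almost-huge with target $\kappa^*$. As usual, we may assume GCH when proving consistency relative to a huge cardinal. The next lemma is another standard reflection of hugeness.

\begin{lemma}\label{fewcolors}
Suppose $\kappa^*$ is huge with target $\Lambda$, $\nu<\kappa^*$, $Y\subseteq\Lambda$ is unbounded, and $c$ is a function on $[Y]^{<\nu}$ with fewer than $\Lambda$ values. Then there is $X\subseteq Y$ of order type $\kappa^*$ such that $c$ takes fewer than $\kappa^*$ values on $[X]^{<\nu}$.
\end{lemma}

\begin{proof}
The set $j[Y]$ is in $M$ and has order type $j(\kappa^*)$. Each of its subsets of size ${<}\nu$ is $j(s)$ for some $s\in[Y]^{<\nu}$, and $j(c)(j(s))=j(c(s))$. So $j(c)$ takes fewer than $j(\kappa^*)$ values on these subsets, and $M$ sees this. Now apply elementarity.
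\end{proof}

\begin{fact}[Woodin; see {\cite[Section 2]{E16}}]\label{woodin}
Suppose $\kappa'$ is almost-huge with target $\kappa^*$. There is a complete subalgebra $A(\omega,\kappa')$ of the completion of $\col(\omega,{<}\kappa')*\dot\add(\kappa')$ such that $A(\omega,\kappa')*\dot\col(\kappa',{<}\kappa^*)$ forces that $\kappa'=\omega_1$, $\kappa^*=\omega_2$, and there is a normal $\omega_1$-dense ideal on $\omega_1$.
\end{fact}

Every countable set of ordinals added by this forcing lies in an extension by the $\kappa'$-c.c.\ poset $\col(\omega,{<}\kappa')$. It is therefore covered by a ground-model set of size ${<}\kappa'$.

\subsection{Ideals}
An ideal on $[\delta]^{<\lambda}$ is \emph{fine} if it contains $\{z:\gamma\notin z\}$ for each $\gamma<\delta$.

\begin{lemma}\label{transfer}
Suppose $\nu>\omega$, $I$ is an ideal on $Z$ that reduces to $\nu$ via $e$, and $J$ is a countably complete ideal on $\nu$ containing the bounded sets. Let
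$$I_J=\{Y\subseteq Z:(\exists a\in J)\ Y\setminus e^{-1}[a]\in I\}.$$
Then $I_J\supseteq I$ is a countably complete ideal, and $a\mapsto e^{-1}[a]$ induces an isomorphism $\p(\nu)/J\cong\p(Z)/I_J$.
\end{lemma}

\begin{proof}
By (R1), $e^{-1}[a]\in I_J$ if and only if $a\in J$. By (R2) applied to characteristic functions, each subset of $Z$ agrees modulo $I$ with some $e^{-1}[a]$. This gives the isomorphism.

Suppose $Y_n\in I_J$ for $n<\omega$. Let $f(z)$ be the least $n$ with $z\in Y_n$, or $\omega$ if there is none, and take $g$ as in (R2). For each $n$, the set $e^{-1}[g^{-1}\{n\}]$ is contained in $Y_n$ modulo $I$, so $g^{-1}\{n\}\in J$. Hence $a=g^{-1}[\omega]\in J$. Since $f(z)\neq g(e(z))$ for all $z\in\bigcup_nY_n\setminus e^{-1}[a]$, we get $\bigcup_n Y_n\in I_J$.
\end{proof}

The following variation on Kunen's argument shows that Theorem \ref{interval}(2) is optimal.

\begin{proposition}\label{bound}
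No fine, countably complete ideal on $[\aleph_{\omega_2}]^{<\aleph_{\omega_1}}$ is $\omega_2$-saturated.
\end{proposition}

\begin{proof}
Otherwise, let $G$ be generic for the quotient. Antichains have disjoint representatives, so the generic ultrapower $j:V\to M$ is well-founded and closed under countable sequences from $V[G]$ (see \cite[Section 2]{F10}). Cardinals $\geq\omega_2$ are preserved. Thus $j(\omega_1)=\omega_1^{V[G]}\leq\omega_2^V$, and so $j(\aleph_{\omega_1})=\aleph^M_{j(\omega_1)}\leq\aleph_{\omega_2}^V$. The set represented by the identity has size ${<}j(\aleph_{\omega_1})$ in $M$, but it contains $j[\aleph_{\omega_2}^V]$ by fineness. So $\aleph_{\omega_2}^V$ is collapsed, a contradiction.
\end{proof}

\section{The preparatory model}\label{prep}

Fix a regular cardinal $\nu$. Given an increasing sequence $\la\kappa_\alpha:\alpha<\nu\ra$ of inaccessible cardinals above $\nu$, we put $\lambda=\sup_{\alpha<\nu}\kappa_\alpha$, $\lambda_0=\nu$, and $\lambda_\alpha=\sup_{\beta<\alpha}\kappa_\beta$ for $\alpha>0$. We also put
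$$\mu_\alpha=\lambda_\alpha^{++},\qquad \mathbb L_\alpha=\col(\mu_\alpha,\kappa_\alpha).$$

\begin{definition}
The sequence is \emph{prepared} if each $\kappa_\alpha$ is supercompact in every $\kappa_\alpha$-directed-closed extension, $2^{\kappa_\alpha}=\kappa_\alpha^+$ for each $\alpha$, and $2^y=y^+$ for all inaccessible $y>\lambda$.
\end{definition}

For a prepared sequence, $2^{\lambda_\alpha}<\mu_\alpha$ whenever $\alpha>0$. For limit $\alpha$ this is Solovay's theorem \cite{So} that the singular cardinals hypothesis holds above a supercompact cardinal.

\begin{lemma}[Laver \cite{L}; see also \cite{A}]\label{laver}
Suppose each $\kappa_\alpha$ is supercompact and GCH holds from some cardinal below $\kappa_0$ on. Then some $\nu^{++}$-closed set forcing makes the sequence prepared.
\end{lemma}

\begin{proof}
Iterate with full support, using at stage $\alpha$ Laver's preparation for $\kappa_\alpha$, started above $2^{2^{\lambda_\alpha}}$. The first $\alpha$ stages have size ${<}\kappa_\alpha$, and stage $\alpha$ has size $\kappa_\alpha$. So after stage $\alpha$, $\kappa_\alpha$ is indestructible and $2^{\kappa_\alpha}=\kappa_\alpha^+$. The rest of the iteration is $\kappa_\alpha^{++}$-directed-closed and preserves both facts. The whole iteration is smaller than the first inaccessible above $\lambda$.
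\end{proof}

\subsection{Patterns and their types}
Suppose the sequence is prepared. For a set of ordinals $s$ and $\alpha<\nu$, let
$$D(s,\alpha)=\{\la\gamma,\xi,i\ra:\gamma\geq\kappa_\alpha^{++}\text{ and }s\cap(\gamma,\xi]=\emptyset\}.$$
This set shrinks as $s$ and $\alpha$ grow. A \emph{pattern} is a set of fewer than $\nu$ Mahlo cardinals above $\lambda$ that has a largest element. For a pattern $s$, define
\begin{align*}
\mathbb E(s,\alpha)&=\{r\in\mathbb E(\kappa_0^{++},\max s):\dom r\subseteq D(s,\alpha)\},\\
\mathbb D^-(s,\alpha)&=\mathbb E(s,\alpha)\times\prod_{\alpha<\beta<\nu}\mathbb L_\beta,
\end{align*}
where the product has full support.

\begin{definition}
Let $s$ be a pattern with $y=\max s$. A pair $\la U,\eta\ra$ \emph{suits} $\la s,\alpha\ra$ if $U$ is a normal measure on $\kappa_\alpha$, $\eta<\nu$, and $\mathbb D^-(s,\alpha)$ forces that:
\begin{enumerate}
\item $y$ is regular, $2^y=y^+$, and $y\leq\kappa_\alpha^{+\eta}$.
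\item Some normal fine measure on $[y]^{<\kappa_\alpha}$ projects to $\check U$.
\end{enumerate}
A \emph{type} of $s$ is a sequence $t$ of length $\nu$ such that $t(\alpha)$ suits $\la s,\alpha\ra$ for all $\alpha$.
\end{definition}

\begin{lemma}
Every pattern has a type.
\end{lemma}

\begin{proof}
Fix $s$ and $\alpha$, and let $y=\max s$. The poset $\mathbb D^-(s,\alpha)$ is $\kappa_\alpha^{++}$-directed-closed, weakly homogeneous, $y$-c.c., and of size $y$. So it forces that $y$ is regular and $2^y=y^+$.

For $x\in s$, let $\theta_x$ be the least regular cardinal that is at least $\kappa_\alpha^{++}$ and at least $\sup(s\cap x)$. Then $\mathbb E(\theta_x,x)$ is a factor of $\mathbb E(s,\alpha)$. Hence the cardinals of the extension in $[\kappa_\alpha,y]$ are among $\kappa_\alpha$, $\kappa_\alpha^+$, and the ordinals $\sup(s\cap x)$, $\theta_x$, $x$ for $x\in s$. The order type $\eta$ of this set is less than $\nu$, and it satisfies (1).

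In the extension $\kappa_\alpha$ is supercompact, so there is a normal fine measure on $[y]^{<\kappa_\alpha}$. Its projection $U$ to $\kappa_\alpha$ consists of $\kappa_\alpha^+$ many ground-model sets, so $U\in V$ by closure. Thus some condition forces (2) for $U$. By weak homogeneity, every condition does.
\end{proof}

\subsection{Few types}

\begin{definition}
A set $X$ of Mahlo cardinals above $\lambda$ is \emph{tame} if it has order type $\nu^+$ and there is a set $T$ of size $\leq\nu$ with the following property. Every pattern $s\subseteq X$ is contained in a pattern $s'\subseteq X$ such that $\max s'=\max s$ and $s'$ has a type in $T$.
\end{definition}

\begin{lemma}\label{tame}
Assume GCH, and let $\kappa^*$ be huge with target $\Lambda$. Suppose $\mathbb A\in V_\Lambda$ forces that $\nu$ is regular, $\kappa^*=\nu^+$, and every set of ordinals of size ${<}\nu$ is covered by a ground-model set of size ${<}\nu$. Then some further $\nu^{++}$-closed forcing over $V_\Lambda^{\mathbb A}$ gives a model with a prepared sequence and a tame set.
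\end{lemma}

\begin{proof}
Choose $\nu$ many supercompact cardinals of $V_\Lambda$ above $|\mathbb A|$ and $\kappa^*$. Let $\mathbb A'\in V_\Lambda$ be $\mathbb A$ followed by the forcing of Lemma \ref{laver} for these cardinals. Then $\mathbb A'$ has the same covering property as $\mathbb A$, and it forces $\kappa^*=\nu^+$.

Take an inaccessible $\chi$ with $\lambda<\chi<\Lambda$ and $\mathbb A'\in V_\chi$. Types have rank less than $\lambda+\omega$, so every name for a type is equivalent to a name in $V_\chi$. Let $Y$ be the set of Mahlo cardinals in $(\chi,\Lambda)$. These remain Mahlo after forcing with $\mathbb A'$. For each $s\in[Y]^{<\nu}$ with a largest element, let $c(s)\in V_\chi$ be a name that is forced over $V_\Lambda$ to be a type of $s$. Put $c(s)=0$ for the other $s$.

Lemma \ref{fewcolors} gives $X\subseteq Y$ of order type $\kappa^*$ such that $c$ takes fewer than $\kappa^*$ values on $[X]^{<\nu}$. Since $\Lambda$ is inaccessible, $X\in V_\Lambda$. In the extension, let $T$ be the set of interpretations of these values, so that $|T|\leq\nu$. Given a pattern $s\subseteq X$ in the extension, cover it by a ground-model set $b$ of size ${<}\nu$. Then $s'=b\cap X\cap(\max s+1)$ is as required.
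\end{proof}

From now on, $V$ denotes a model with a prepared sequence $\la\kappa_\alpha:\alpha<\nu\ra$ and a tame set $X$, as witnessed by $T$. Let $\la t_\alpha:\alpha<\nu\ra$ list $T$ so that each member appears unboundedly often. We may assume that each member of $T$ is a type of some pattern. Put $\la U_\alpha,\eta_\alpha\ra=t_\alpha(\alpha)$. The point of this choice is:
\begin{equation}\label{fit}
\text{If $s$ has a type in $T$, then $\la U_\alpha,\eta_\alpha\ra$ suits $\la s,\alpha\ra$ for unboundedly many $\alpha$.}
\end{equation}

\section{A common projection}\label{proj}

Let $\mathbb R$ have the same conditions as $\mathbb E(\kappa_0^{++},\sup X)$, with the following coarser order. Put $r'\leq_{\mathbb R}r$ when
$$r'\rest D(s,\alpha)\supseteq r\rest D(s,\alpha)\quad\text{for some }s\in[X]^{<\nu}\text{ and }\alpha<\nu.$$
This is a preorder because the pairs $\la s,\alpha\ra$ are directed. Each $r$ is equivalent in $\mathbb R$ to each $r\rest D(s,\alpha)$.

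For $y\in X$, let $\mathbb R^y$ consist of the conditions all of whose triples $\la\gamma,\xi,i\ra$ have $\xi<y$. Let $\mathbb R_y$ consist of those all of whose triples have $\gamma\geq y$. Triples with $\gamma<y\leq\xi$ lie outside $D(\{y\},0)$, so $\mathbb R$ is equivalent to $\mathbb R^y\times\mathbb R_y$.

\begin{lemma}\label{rfacts}
Let $y\in X$.
\begin{enumerate}
\item If $s\subseteq X$ is a pattern with largest element $y$ and $\alpha<\nu$, then the inclusion $\mathbb E(s,\alpha)\to\mathbb R^y$ is a projection.
\item $\mathbb R$ adds no sequences of ordinals of length ${<}\lambda$.
\item $\mathbb R^y$ is $y$-c.c., and $\mathbb R_y$ is a projection of a $y$-closed poset.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose $q\in\mathbb E(s,\alpha)$, $r\in\mathbb R^y$, and $r\leq_{\mathbb R}q$. Choose a witness $D'=D(s',\alpha')$ with $s'\supseteq s$ and $\alpha'\geq\alpha$. Let $q'$ agree with $r$ on $D'$ and with $q$ off $D'$. Then $q'\in\mathbb E(s,\alpha)$, $q'\supseteq q$, and $q'\leq_{\mathbb R}r$.

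The same argument shows that $\mathbb R$ is a projection of the $\kappa_\alpha^{++}$-closed poset $\mathbb E(\kappa_\alpha^{++},\sup X)$ for each $\alpha$, which gives (2). It also shows that $\mathbb R_y$ is a projection of $\mathbb E(y,\sup X)$. Finally, an antichain in $\mathbb R^y$ is an antichain in $\mathbb E(\kappa_0^{++},y)$.
\end{proof}

\section{The Prikry-type forcing}\label{prikry}

We make $\lambda$ into $\nu^{+\nu}$ with a Magidor product \cite{M} of one-point Prikry forcings. Collapses are interleaved using guiding generics, as in \cite{C}.

For inaccessible $\rho\in(\mu_\alpha,\kappa_\alpha)$, let
$$\mathbb K_\alpha(\rho)=\col(\rho^{+\eta_\alpha+1},{<}\kappa_\alpha).$$
In the ultrapower $N$ by $U_\alpha$, the function $\mathbb K_\alpha$ represents a poset that is $\kappa_\alpha^+$-closed in $V$. Since $2^{\kappa_\alpha}=\kappa_\alpha^+$, only $\kappa_\alpha^+$ many of its maximal antichains lie in $N$. So we may fix a filter $g_\alpha\in V$ on this poset that is generic over $N$.

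The poset $\mathbb Q_\alpha$ has two kinds of conditions:
\begin{enumerate}
\item A \emph{selected} condition is a triple $\la c,\rho,f\ra$, where $\rho\in(\mu_\alpha,\kappa_\alpha)$ is inaccessible, $c\in\col(\mu_\alpha,\rho)$, and $f\in\mathbb K_\alpha(\rho)$.
\item A \emph{pure} condition is a triple $\la c,A,F\ra$, where $A\in U_\alpha$, $F$ is a function on $A$ with $[F]_{U_\alpha}\in g_\alpha$, and $\la c,\rho,F(\rho)\ra$ is a selected condition for each $\rho\in A$.
\end{enumerate}
The order is given by:
\begin{enumerate}[(a)]
\item $\la c',\rho,f'\ra\leq\la c,\rho,f\ra$ if $c'\supseteq c$ and $f'\supseteq f$.
\item $\la c',A',F'\ra\leq\la c,A,F\ra$ if $c'\supseteq c$, $A'\subseteq A$, and $F'(\rho)\supseteq F(\rho)$ for $\rho\in A'$.
\item $\la c',\rho,f\ra\leq\la c,A,F\ra$ if $c'\supseteq c$, $\rho\in A$, and $f\supseteq F(\rho)$.
\end{enumerate}

Let $\mathbb P$ be the set of $p\in\prod_{\alpha<\nu}\mathbb Q_\alpha$ such that $\stem(p)=\{\alpha:p_\alpha\text{ is selected}\}$ is finite, ordered coordinatewise. We write $c^p_\alpha\in\mathbb L_\alpha$ for the first entry of $p_\alpha$, and $A^p_\alpha,F^p_\alpha$ for the others when $p_\alpha$ is pure. We say that $q$ is a \emph{direct extension} of $p$, written $q\leq^*p$, if $q\leq p$ and the stems are equal.

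The factors $\mathbb P_{<\alpha}$, $\mathbb P_{\geq\alpha}$, $\mathbb P_{>\alpha}$ have the obvious meaning, and $\mathbb P^0_{>\alpha}$ is the set of conditions in $\mathbb P_{>\alpha}$ with empty stem. We have $|\mathbb P_{<\alpha}|<\mu_\alpha$. Also $\la\mathbb P_{\geq\alpha},\leq^*\ra$ is $\mu_\alpha$-closed. Here we use that $g_\beta$ contains the union of any chain of fewer than $\kappa_\beta$ of its elements, since that chain lies in the ultrapower.

The lemmas of this section hold in $V$ and in any extension that adds no sequences of ordinals of length ${<}\lambda$. Such an extension has the same $\mathbb P$, and the properties of $U_\alpha$ and $g_\alpha$ that we use persist in it.

\begin{lemma}[Prikry Property]\label{pp}
For every $p\in\mathbb P$ and every sentence $\sigma$ of the forcing language, some $q\leq^*p$ decides $\sigma$. The same holds for each $\mathbb P_{\geq\alpha}$.
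\end{lemma}

\begin{proof}
We treat $\mathbb P$, as the argument for its tails is identical. Call a condition \emph{inert} if none of its direct extensions decides $\sigma$. Direct extensions of inert conditions are inert. For $\alpha\notin\stem(p)$ and $\rho\in A^p_\alpha$, let $p^{\alpha,\rho}$ result from replacing $p_\alpha$ by $\la c^p_\alpha,\rho,F^p_\alpha(\rho)\ra$.

\begin{claim}
If $p$ is inert and $\alpha\notin\stem(p)$, then there is $q\leq^*p$ with $q\rest\alpha=p\rest\alpha$ such that $q^{\alpha,\rho}$ is inert for all $\rho\in A^q_\alpha$.
\end{claim}

To prove the claim, write $p=l\cat\la c,A,F\ra\cat u$. There are $\kappa_\alpha$ many sequences $l'\cat w$ with $l'\in\mathbb P_{<\alpha}$ and $w\in\mathbb Q_\alpha$ selected, while $\la\mathbb P_{>\alpha},\leq^*\ra$ is $\kappa_\alpha^{++}$-closed. So there is $u^*\leq^*u$ such that for each such $l'\cat w$, if $l'\cat w\cat u'$ decides $\sigma$ for some $u'\leq^*u^*$, then $l'\cat w\cat u^*$ decides $\sigma$.

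For $\rho\in A$, call $f\in\mathbb K_\alpha(\rho)$ \emph{$\rho$-decisive} if $l'\cat\la c',\rho,f\ra\cat u^*$ decides $\sigma$ for some $l'\leq^*l$ and some $c'\supseteq c$ in $\col(\mu_\alpha,\rho)$. The set of $f$ that are $\rho$-decisive or have no $\rho$-decisive extension is dense open. By the genericity of $g_\alpha$, there is $\la c,A',F'\ra\leq\la c,A,F\ra$ such that $F'(\rho)$ is in this set for all $\rho\in A'$. We may assume that the same alternative holds for all $\rho\in A'$.

Suppose it is the first alternative. Since $|\mathbb P_{<\alpha}|<\kappa_\alpha$ and $c'\in V_\rho$, normality gives $A''\subseteq A'$ in $U_\alpha$ on which $l'$, $c'$, and the decision are constant. Then $l'\cat\la c',A'',F'\rest A''\ra\cat u^*$ is a direct extension of $p$. It decides $\sigma$, because densely many of its extensions have $\alpha$ in the stem. This contradicts inertness.

So the second alternative holds. Let $q=l\cat\la c,A',F'\ra\cat u^*$. If a direct extension of $q^{\alpha,\rho}$ decided $\sigma$, then by the choice of $u^*$, $F'(\rho)$ would have a $\rho$-decisive extension. This proves the claim.

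Now suppose $p$ is inert. We build a $\leq^*$-descending sequence of length $\nu$ below $p$, using the $\nu^{++}$-closure at limits. At a stage $\alpha\notin\stem(p)$, we run through all $l\in\mathbb P_{<\alpha}$ and directly extend the current tail $u\in\mathbb P_{\geq\alpha}$, using its $\mu_\alpha$-closure. If $l\cat u$ is not inert, we replace $u$ by the tail of a direct extension of $l\cat u$ that decides $\sigma$. If $l\cat u$ is inert, we apply the claim to it.

Let $q\leq^*p$ be a lower bound. In the first case above, $l\cat u'$ fails to be inert for every later tail $u'$. Therefore, for all $\alpha\notin\stem(q)$ and $l\in\mathbb P_{<\alpha}$, if $l\cat q\rest[\alpha,\nu)$ is inert, then so is every condition obtained from it by selecting a point at $\alpha$. By induction, selecting finitely many points in $q$, in increasing order of coordinates, always gives an inert condition. Every extension of $q$ is a direct extension of such a condition. So no extension of $q$ decides $\sigma$, which is absurd.
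\end{proof}

\begin{lemma}\label{lower}
Suppose $\alpha<\nu$, $\rho\in(\mu_\alpha,\kappa_\alpha)$ is inaccessible, and $\tau$ is a $\mathbb P$-name for an ordinal below $\nu$. Consider the set of $\la f,u\ra\in\mathbb K_\alpha(\rho)\times\mathbb P^0_{>\alpha}$ such that
$$\{\la l,c\ra: l\cat\la c,\rho,f\ra\cat u\text{ decides }\tau\}$$
is dense in $\mathbb P_{<\alpha}\times\col(\mu_\alpha,\rho)$. This set is dense open in $\mathbb K_\alpha(\rho)\times\mathbb P^0_{>\alpha}$.
\end{lemma}

\begin{proof}
By Lemma \ref{pp} and the closure of $\leq^*$, every condition has a direct extension deciding $\tau$. There are $\rho$ many pairs $\la l,c\ra$, and $\mathbb K_\alpha(\rho)\times\mathbb P^0_{>\alpha}$ is $\rho^+$-closed. For each pair in turn, directly extend $l\cat\la c,\rho,f\ra\cat u$ to decide $\tau$, and keep the new $f$ and $u$. A lower bound of the resulting sequence lies in the set. Openness is clear.
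\end{proof}

\begin{lemma}\label{cards}
$\mathbb P$ adds no subsets of $\nu$, and it forces $\lambda=\nu^{+\nu}$.
\end{lemma}

\begin{proof}
By Lemma \ref{pp} and closure, $\mathbb P_{\geq\alpha}$ adds no bounded subsets of $\mu_\alpha$. The case $\alpha=0$ gives the first assertion. Since $|\mathbb P_{<\alpha}|<\mu_\alpha$, each $\mu_\alpha$ remains a cardinal.

Let $\rho_\alpha$ be the point generically selected at $\alpha$. A generic for $\col(\mu_\alpha,\rho_\alpha)\times\mathbb K_\alpha(\rho_\alpha)$ is added. So the surviving cardinals in $(\mu_\alpha,\mu_{\alpha+1}]$ are among $\kappa_\alpha,\kappa_\alpha^+,\kappa_\alpha^{++}$ and the $\rho_\alpha^{+\xi}$ for $\xi\leq\eta_\alpha+1$. When $\alpha$ is zero or a limit, there are at most three cardinals in $[\lambda_\alpha,\mu_\alpha]$. By the regularity of $\nu$, each interval $[\nu,\mu_\alpha]$ contains fewer than $\nu$ cardinals of the extension. As the $\mu_\alpha$ are cofinal in $\lambda$, the lemma follows.
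\end{proof}

\section{The final model}\label{final}

Let $H\times G\subseteq\mathbb R\times\mathbb P$ be generic. By Lemmas \ref{rfacts} and \ref{cards}, $V[H\times G]$ has no new subsets of $\nu$, and it satisfies $\lambda=\nu^{+\nu}$.

For $y\in X$, let $H^y$ be the induced generic for $\mathbb R^y$. Since $|\mathbb P|<y$, the product $\mathbb R^y\times\mathbb P$ is $y$-c.c. By Lemma \ref{rfacts}(3) and Easton's Lemma, every sequence of ordinals of length ${<}y$ in $V[H\times G]$ belongs to $V[H^y\times G]$. In particular $y$ remains a cardinal. As $X$ has order type $\nu^+$, we have $\lambda^{+\nu^+}\leq\sup X$ in $V[H\times G]$. So it is enough to prove:

\begin{theorem}\label{core}
Suppose $\lambda<\delta<y\in X$ and $\delta$ is regular in $V[H\times G]$. Then in $V[H\times G]$, there are $e:\delta\to\nu$ and a fine ideal on $[\delta]^{<\lambda}$ that reduces to $\nu$ via $z\mapsto e(\sup z)$.
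\end{theorem}

Fix such $\delta$ and $y$, and let $Z=([\delta]^{<\lambda})^V$. Since $|Z|<y$, every function from $Z$ to $\nu$ in the final model lies in $V[H^y\times G]$.

Work in $V$. We have $|X\cap y|\leq\nu$. By tameness, there is a $\subseteq$-increasing sequence $\la s_i:i<\nu\ra$ of patterns with union $X\cap(y+1)$, each having largest element $y$ and a type in $T$. By (\ref{fit}), there is a strictly increasing sequence $\la\alpha_i:i<\nu\ra$ such that $\la U_{\alpha_i},\eta_{\alpha_i}\ra$ suits $\la s_i,\alpha_i\ra$. Let
$$\mathbb D_i=\mathbb D^-(s_i,\alpha_i)\times\mathbb L_{\alpha_i}=\mathbb E(s_i,\alpha_i)\times\prod_{\alpha_i\leq\beta<\nu}\mathbb L_\beta.$$
For $\la r,p\ra\in\mathbb R^y\times\mathbb P$, let
$$d_i(r,p)=\la r\rest D(s_i,\alpha_i),\ \la c^p_\beta:\beta\geq\alpha_i\ra\ra\in\mathbb D_i.$$
Each subset of $X\cap(y+1)$ of size ${<}\nu$ is contained in some $s_i$. Hence:
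\begin{equation}\label{monotone}
\text{If }\la r',p'\ra\leq\la r,p\ra\text{, then }d_i(r',p')\leq d_i(r,p)\text{ for all large }i.
\end{equation}

\subsection{Guided conditions}
Fix $i<\nu$, and write $\alpha=\alpha_i$, $\kappa=\kappa_\alpha$, $\eta=\eta_\alpha$. Let $E\times C$ be $\mathbb D_i$-generic over $V$, where $C=C_\alpha\times C_{>\alpha}$. This generic is auxiliary and is unrelated to $H\times G$. Let $H'$ be the $\mathbb R^y$-generic induced by $E$, and put
$$W=V[H'],\qquad V'=V[E\times C_{>\alpha}].$$
Thus $W\subseteq V[E]\subseteq V'$, and the lemmas of Section \ref{prikry} hold in $W$.

Since $\la U_\alpha,\eta\ra$ suits $\la s_i,\alpha\ra$, in $V'$ there is an ultrapower $j:V'\to M$ by a normal fine measure on $[y]^{<\kappa}$ such that $U_\alpha=\{A\subseteq\kappa:\kappa\in j(A)\}$. In $V'$ we have $M^y\subseteq M$, $y<j(\kappa)$, and $|j(\kappa)|\leq 2^y=y^+$. We write $j(V)\subseteq j(W)\subseteq M$ for the images of the two inner models.

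Consider $\mathbb K=j(\mathbb K_\alpha)(\kappa)=\col(\kappa^{+\eta+1},{<}j(\kappa))^M$. Because $y\leq\kappa^{+\eta}$, this poset is $y^+$-directed-closed in $V'$. At most $y^+$ of its maximal antichains lie in $M$. The set $\{j(F)(\kappa):[F]_{U_\alpha}\in g_\alpha\}$ is a directed subset of $\mathbb K$ of size at most $\kappa^+$, so it has a lower bound. Starting from there, we build in $V'$ an $M$-generic filter $K\subseteq\mathbb K$ containing this set. For each $i$, we fix in $V$ names for the measure and for $K$.

Let $\Gamma=\{u\in\mathbb P^0_{>\alpha}:\la c^u_\beta:\beta>\alpha\ra\in C_{>\alpha}\}$. This is a filter, since the $U_\beta$ and $g_\beta$ are filters. If $D\in W$ is dense in $\mathbb P^0_{>\alpha}$, then $\{\la c^u_\beta:\beta>\alpha\ra:u\in D\}$ is dense in $\prod_{\beta>\alpha}\mathbb L_\beta$. So $\Gamma$ is generic over $W$. By elementarity, $j(\Gamma)\in M$ is generic over $j(W)$. Since $K$ is generic over $M$, the product $K\times j(\Gamma)$ is generic over $j(W)$.

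Note that $j$ fixes $\nu$, $\mu_\alpha$, and $\mathbb P_{<\alpha}$ with all its elements. Call a condition of $j(\mathbb P)$ \emph{guided} if it has the form
$$l\cat\la c,\kappa,x\ra\cat u,\qquad\text{where }l\in\mathbb P_{<\alpha},\ c\in C_\alpha,\ x\in K,\ u\in j(\Gamma).$$
We call $l$ its \emph{lower part}.

\begin{lemma}\label{guided}\
\begin{enumerate}
\item Finitely many guided conditions whose lower parts have a common extension $l$ have a common guided extension with lower part $l$.
\item If $p\in\mathbb P$, $\stem(p)\subseteq\alpha$, and $\la c^p_\beta:\beta\geq\alpha\ra\in C$, then $j(p)$ has a guided extension with lower part $p\rest\alpha$.
\item If $\tau\in j(W)$ is a $j(\mathbb P)$-name for an ordinal below $\nu$, then densely many $l\in\mathbb P_{<\alpha}$ are lower parts of guided conditions that decide $\tau$ over $j(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $C_\alpha$, $K$, and $j(\Gamma)$ are filters.

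For (2), we have $j(c^p_\alpha)=c^p_\alpha\in C_\alpha$, $\kappa\in j(A^p_\alpha)$, $j(F^p_\alpha)(\kappa)\in K$, and $p\rest(\alpha,\nu)\in\Gamma$. So
$$(p\rest\alpha)\cat\la c^p_\alpha,\kappa,j(F^p_\alpha)(\kappa)\ra\cat j(p\rest(\alpha,\nu))$$
is a guided extension of $j(p)$.

For (3), apply Lemma \ref{lower} in $j(W)$ with $\rho=\kappa$. By genericity, there is $\la x,u\ra\in K\times j(\Gamma)$ such that the set $B$ of $\la l,c\ra$ for which $l\cat\la c,\kappa,x\ra\cat u$ decides $\tau$ is dense in $\mathbb P_{<\alpha}\times\mathbb L_\alpha$. Given $l_0$, the set $\{c:(\exists l\leq l_0)\ \la l,c\ra\in B\}$ is dense in $\mathbb L_\alpha$ and belongs to $V'$. So it meets $C_\alpha$.
\end{proof}

In $V$, define $e:\delta\to\nu$ by letting $e(\gamma)$ be the least $k$ with $\cf(\gamma)<\kappa_{\alpha_k}$, or $0$ if there is none. Write $\hat e(z)=e(\sup z)$.

\begin{lemma}\label{seed}
$j[\delta]\in j(Z)$ and $j(\hat e)(j[\delta])=i$.
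\end{lemma}

\begin{proof}
The set $j[\delta]$ is in $M$ and has order type $\delta<j(\kappa)$. Since $M$ is a $j(\kappa^{++})$-closed extension of $j(V)$, we get $j[\delta]\in j(V)$, and so $j[\delta]\in j(Z)$.

For the same reason, $\sup j[\delta]$ has the same cofinality in $j(V)$ as in $M$. By the closure of $M$, this cofinality is $\cf^{V'}(\delta)$. It is at least $\kappa$, because $\delta>\lambda$ is regular in $V$ and $V'$ is a $\kappa^{++}$-closed extension. It is also less than $j(\kappa)=j(\kappa_{\alpha_i})$. As $j(\kappa_{\alpha_k})=\kappa_{\alpha_k}<\kappa$ for $k<i$, the lemma follows.
\end{proof}

\subsection{Reading functions}
Let $\dot f\in V$ be an $\mathbb R^y\times\mathbb P$-name for a function from $Z$ to $\nu$. In $W$ it determines a $\mathbb P$-name $\dot f_{H'}$. In $V[E\times C]$, let $\val_i(\dot f)$ be the set of pairs $\la l,\xi\ra$ such that some guided condition with lower part $l$ forces over $j(W)$ that
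$$j(\dot f_{H'})(j[\delta])=\xi.$$
By Lemma \ref{guided}, the domain of $\val_i(\dot f)$ is dense in $\mathbb P_{<\alpha_i}$, and compatible lower parts receive the same value. Since $\mathbb D_i$ is $\mu_{\alpha_i}$-closed and $|\mathbb P_{<\alpha_i}\times\nu|<\mu_{\alpha_i}$, we have $\val_i(\dot f)\in V$. So a dense open set of conditions in $\mathbb D_i$ decide $\val_i(\dot f)$.

Now we let $i$ vary. Say that $\la r,p\ra\in\mathbb R^y\times\mathbb P$ \emph{reads} $\dot f$ if for all large $i$, $d_i(r,p)$ decides $\val_i(\dot f)$. By (\ref{monotone}), any extension of such a condition also reads $\dot f$, and it makes the same decisions for all large $i$.

\begin{lemma}
Densely many conditions read $\dot f$.
\end{lemma}

\begin{proof}
Given $\la r,p\ra$, choose $\alpha^*<\nu$ with $\stem(p)\subseteq\alpha^*$. The poset
$$\mathbb D=\mathbb E(\kappa_0^{++},y)\times\prod_{\alpha^*\leq\beta<\nu}\mathbb L_\beta$$
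is $\nu^+$-closed. When $\alpha_i\geq\alpha^*$, it projects onto $\mathbb D_i$ by restriction. So there is $\la r',\la c'_\beta:\beta\geq\alpha^*\ra\ra\leq\la r,\la c^p_\beta:\beta\geq\alpha^*\ra\ra$ in $\mathbb D$ whose restriction to each such $\mathbb D_i$ decides $\val_i(\dot f)$. Obtain $p'\leq^*p$ by replacing $c^p_\beta$ with $c'_\beta$ for $\beta\geq\alpha^*$, and removing a bounded set from $A^p_\beta$ as necessary. Then $\la r',p'\ra\leq\la r,p\ra$ reads $\dot f$.
\end{proof}

Work in $V[H^y\times G]$. Choose $\la r,p\ra\in H^y\times G$ that reads $\dot f$. For large $i$, let $v_i\in V$ be the value of $\val_i(\dot f)$ decided by $d_i(r,p)$. The filter $G\rest\alpha_i$ is $\mathbb P_{<\alpha_i}$-generic over $V$. So there is a unique $\xi$ such that $\la l,\xi\ra\in v_i$ for some $l\in G\rest\alpha_i$. Call it $h(\dot f)(i)$. This defines a function $h(\dot f):\nu\to\nu$ up to bounded changes, independently of the choice of $\la r,p\ra$.

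\begin{lemma}\label{los}
Suppose $\Phi:\nu\times\nu\to\nu$, and the interpretations of $\dot f_0,\dot f_1,\dot f_2$ satisfy $f_0(z)=\Phi(f_1(z),f_2(z))$ for all $z\in Z$. Then for all large $i$,
$$h(\dot f_0)(i)=\Phi(h(\dot f_1)(i),h(\dot f_2)(i)).$$
\end{lemma}

\begin{proof}
No subsets of $\nu$ were added, so $\Phi\in V$. Let $\la r,p\ra\in H^y\times G$ force the hypothesis and read all three names. Let $i$ be large enough that $\stem(p)\subseteq\alpha_i$ and the values $\xi_k=h(\dot f_k)(i)$, $k<3$, are computed from $d_i(r,p)$. Take $l_k\in G\rest\alpha_i$ such that $d_i(r,p)$ forces $\la l_k,\xi_k\ra\in\val_i(\dot f_k)$. Take $l\in G\rest\alpha_i$ below $p\rest\alpha_i$ and all $l_k$.

These objects are all in $V$. Consider any $\mathbb D_i$-generic $E\times C$ containing $d_i(r,p)$, with the associated $H'$, $W$, and $j$. Since $r$ is equivalent in $\mathbb R^y$ to $r\rest D(s_i,\alpha_i)$, we have $r\in H'$. So over $W$, $p$ forces the equation between the names $(\dot f_k)_{H'}$. Hence over $j(W)$, $j(p)$ forces the equation between their images, with $j(\Phi)=\Phi$.

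By Lemma \ref{guided}(1) and (2), there is a guided condition below $j(p)$ that forces $j((\dot f_k)_{H'})(j[\delta])=\xi_k$ for all $k<3$. Therefore $\xi_0=\Phi(\xi_1,\xi_2)$.
\end{proof}

Taking $\Phi$ to be a coordinate projection, we see that $h(\dot f)$ depends, up to bounded changes, only on the interpretation $f$ of $\dot f$. So $h(f)$ is defined for every $f:Z\to\nu$ in the final model. If $f\in V$ and each $\mathbb D_i$ forces $j(f)(j[\delta])=\xi_i$, then the check name shows that $h(f)(i)=\xi_i$ for large $i$. In particular, $h(\hat e)$ is eventually the identity, by Lemma \ref{seed}.

\begin{proof}[Proof of Theorem \ref{core}]
Work in $V[H\times G]$. For $Y\subseteq[\delta]^{<\lambda}$, let $\chi_Y:Z\to 2$ be the characteristic function of $Y\cap Z$. Put
$$I=\{Y\subseteq[\delta]^{<\lambda}:h(\chi_Y)\text{ is eventually }0\}.$$
Lemma \ref{los} for $\Phi=\min$ and $\Phi=\max$ shows that $I$ is closed under subsets and finite unions.

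If $\gamma<\delta$ and $Y=\{z:\gamma\notin z\}$, then $\chi_Y\in V$, and each $\mathbb D_i$ forces $j(\chi_Y)(j[\delta])=0$. So $I$ is fine.

For (R1), let $a\subseteq\nu$ and $Y=\{z:e(\sup z)\in a\}$. Then $\chi_Y$ is the composition of $\hat e$ with the characteristic function of $a$. By Lemma \ref{los}, $h(\chi_Y)$ is eventually equal to the characteristic function of $a$. So $Y\in I$ if and only if $a$ is bounded. In particular $I$ is proper.

For (R2), let $f:[\delta]^{<\lambda}\to\nu$, and let $g:\nu\to\nu$ represent $h(f\rest Z)$. Put $\Phi(\xi,i)=0$ if $\xi=g(i)$, and $\Phi(\xi,i)=1$ otherwise. For $Y=\{z:f(z)\neq g(e(\sup z))\}$, we have $\chi_Y(z)=\Phi(f(z),\hat e(z))$. By Lemma \ref{los}, $h(\chi_Y)(i)=\Phi(g(i),i)=0$ for large $i$. So $Y\in I$.
\end{proof}

\subsection{Conclusion}
For Theorem \ref{general}, let $\kappa^*>\nu$ be huge, and apply Lemma \ref{tame} with $\mathbb A=\col(\nu,{<}\kappa^*)$. Then force with $\mathbb R\times\mathbb P$ and apply Theorem \ref{core}. None of these steps adds bounded subsets of $\nu$ or changes its regularity.

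For Theorem \ref{interval}, start with GCH and a huge cardinal $\kappa^*$, and let $\kappa'$ be almost-huge with target $\kappa^*$. Apply Lemma \ref{tame} with $\nu=\kappa'$, where $\mathbb A$ is the forcing of Fact \ref{woodin}. Then force with $\mathbb R\times\mathbb P$. After $\mathbb A$, we have $\nu=\omega_1$, and no further subsets of $\omega_1$ are added. So the final model has a normal $\omega_1$-dense ideal $J$ on $\omega_1$. It also satisfies $\lambda=\aleph_{\omega_1}$ and $\lambda^{+\nu^+}=\aleph_{\omega_2}$.

Let $\delta$ be a regular cardinal between these two, and let $I$ and $e$ be given by Theorem \ref{core}. By Lemma \ref{transfer}, $I_J$ is a fine, countably complete ideal on $[\delta]^{<\lambda}$ whose quotient is isomorphic to $\p(\omega_1)/J$. This proves (2). For (1), let
$$I'=\{Y\subseteq\delta:\{z:\sup z\in Y\}\in I_J\}.$$
This ideal is countably complete, and it contains the bounded sets by fineness. The map $Y\mapsto\{z:\sup z\in Y\}$ embeds $\p(\delta)/I'$ into the quotient by $I_J$. The embedding is onto, since each subset of $[\delta]^{<\lambda}$ is $I_J$-equivalent to $\{z:\sup z\in e^{-1}[a]\}$ for some $a\subseteq\omega_1$. So $I'$ is $\omega_1$-dense, and Theorem \ref{interval} is proved.

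\begin{corollary}\label{graphs}
The following is consistent relative to a huge cardinal. If a graph has fewer than $\aleph_{\omega_2}$ vertices and all its subgraphs of size ${<}\aleph_{\omega_1}$ are countably chromatic, then it has chromatic number at most $\aleph_1$.
\end{corollary}

\begin{proof}
Work in the model of Theorem \ref{interval}. We may assume that the vertex set is a regular $\delta$ in the interval. Take an ideal as in (2), and let $\la B_\beta:\beta<\omega_1\ra$ be a dense family of positive sets. For $z\in[\delta]^{<\aleph_{\omega_1}}$, fix a proper coloring $c_z:z\to\omega$.

By fineness and countable completeness, for each vertex $v$ there is a pair $\la n,\beta\ra$ such that $v\in z$ and $c_z(v)=n$ for almost all $z\in B_\beta$. Color $v$ by such a pair. If $v$ and $w$ receive the same color, then some $z$ contains both and has $c_z(v)=c_z(w)$. So they are not adjacent.
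\end{proof}

\end{document}
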